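\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Net}{\mathcal{N}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}

\begin{document}

\title{Total curvature and bridge number in Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Milnor, the total curvature of a knot in $\R^3$ exceeds $2\pi$ times its bridge number. The best known consequence of this inequality, the F\'ary-Milnor theorem, remains true in every three-dimensional Hadamard manifold. We show that the inequality itself does not, whichever positive constant is put in place of $2\pi$. More precisely, $\Hyp^2\times\R$ contains knots of arbitrarily large total curvature $\tau$ whose bridge number is at least $\tau(\log\tau)^{1/12}$. In the opposite direction, we prove that the bridge number is at most $9\tau^2$ in every three-dimensional Hadamard manifold.
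\end{abstract}

\maketitle

\section{Introduction and statement of main results}

\subsection{Introduction}
Borsuk asked whether every nontrivial knot in $\R^3$ has total curvature at least $4\pi$. This was confirmed by F\'ary and by Milnor,~\cite{Far49,Mil50}. Milnor proved more. For a smooth knot $K\subset\R^3$ of total curvature $\tau(K)$ and bridge number $b(K)$ he showed that
\begin{equation}\label{eq:milnor}
\tau(K)>2\pi\, b(K).
\end{equation}
Thus the total curvature gives a linear bound on how complicated a knot can be. We refer to~\cite{PS24} for a survey of proofs of the F\'ary-Milnor theorem, and to~\cite{Miu26} for recent work on~\eqref{eq:milnor} and its use for elastic knots.

The F\'ary-Milnor theorem is by now well understood in nonpositive curvature. It was extended to hyperbolic space by Brickell-Hsiung and to all three-dimensional Hadamard manifolds by Alexander-Bishop and by Schmitz,~\cite{BH74,AB98,Schm98}. Using minimal discs in the spirit of~\cite{EWW02}, Stadler obtained a version for arbitrary $\mathrm{CAT}(0)$ spaces,~\cite{Sta21}. All these results concern the threshold $4\pi$, that is, the step from bridge number one to bridge number two. Milnor's proof of~\eqref{eq:milnor} averages over linear functions, and these have no counterpart in variable curvature. This leaves the question whether~\eqref{eq:milnor} holds in Hadamard manifolds at least with some positive constant instead of $2\pi$. Theorem~\ref{thm:main} below answers this question in the negative, even if the constant is allowed to depend on the manifold and the manifold is a symmetric space.

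\subsection{Main result}
A \emph{Hadamard manifold} is a complete, simply connected Riemannian manifold of nonpositive sectional curvature. All Hadamard manifolds in this article are three-dimensional. They are diffeomorphic to $\R^3$, so the bridge number of a knot has its usual meaning.

\begin{thm}\label{thm:main}
There is a sequence of smooth knots $K_i\subset\Hyp^2\times\R$ such that $\tau(K_i)\to\infty$ and
\[
b(K_i)\geq \tau(K_i)\cdot\big(\log\tau(K_i)\big)^{1/12}.
\]
In particular, there is no $c>0$ such that $\tau(K)\geq c\, b(K)$ for all knots $K\subset \Hyp^2\times\R$.
\end{thm}

We have not tried to optimize the exponent. The geometric reason behind the theorem is the following. Think of a height function on $\Hyp^2\times\R$ of the form $z+h(x)$. A curve which follows a short arc of a large circle in $\Hyp^2$ can oscillate up and down many times at almost no expense in total curvature. The height function will have many maxima on such a curve unless $h$ has a definite slope along the circle. But geodesic rays in $\Hyp^2$ diverge exponentially. In order to keep a definite slope in the circular direction, $h$ must therefore keep changing its slope along typical rays. This produces many maxima on those geodesics of $\Hyp^2\times\R$ which lie over the rays and have a suitable inclination, and geodesics carry no curvature at all.

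The proof turns this picture into an argument in three steps. First we build a weighted network of intersecting closed curves for which every conceivable height function fails to be monotone at many intersection points. This step is elementary. Next we replace each curve by a thin bundle of strands, interlace the bundles at the intersection points and braid them in between. Thin braids have negligible curvature. If they are sufficiently complicated, however, then a bridge position of the resulting link induces a height function on the network. To see this we pass to a closed $3$-manifold and use Bachman's theorem on complicated gluings, which builds on work of Lackenby and Li,~\cite{Bac13,Lac04,Li10}. The idea of encoding a combinatorial problem in the Heegaard genus by gluing blocks in this way appears in the work of Bachman, Derby-Talbot and Sedgwick,~\cite{BDS17}. Finally we join the components of the link by knotted bands and show that each band lowers the bridge number by at most one.

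\subsection{An upper bound}
In view of Theorem~\ref{thm:main} one may wonder whether the total curvature bounds the bridge number at all. A variant of Milnor's averaging argument, with convex functions adapted to the given link, shows that it does.

\begin{thm}\label{thm:upper}
Every smooth link $L$ in a Hadamard manifold satisfies $b(L)\leq 9\,\tau(L)^2$.
\end{thm}

We do not determine the exact order of growth between the bounds in Theorems~\ref{thm:main} and~\ref{thm:upper}.

\subsection{Organization}
Section~\ref{sec:prelim} collects the facts about links and Heegaard splittings that we need and introduces networks. The three steps described above are carried out in Sections~\ref{sec:network}, \ref{sec:links} and~\ref{sec:knots}, and the proof of Theorem~\ref{thm:main} is completed in Subsection~\ref{sec:mainproof}. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}, which does not depend on these three sections.

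\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
Let $M$ be a Hadamard manifold, regarded topologically as $\R^3\subset S^3$. The \emph{total curvature} $\tau(L)$ of a smooth link $L\subset M$ is the integral of its geodesic curvature with respect to arc length. It is continuous in the $C^2$-topology. Every closed curve in $M$ has total curvature at least $2\pi$, see~\cite{AB98}. Hence $L$ has at most $\tau(L)/2\pi$ components.

The \emph{bridge number} $b(L)$ is the least number of local maxima of the standard height function of $S^3$ on a link which is isotopic to $L$ and in Morse position. Equivalently, it is the least $b$ such that some sphere, called a bridge sphere, cuts $(S^3,L)$ into two trivial tangles with $b$ strands each. It does not increase when components are deleted. By a theorem of Schubert~\cite{Schu54}, see~\cite{Dol92} for links, every connected sum satisfies
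\begin{equation}\label{eq:schubert}
b(L_1\# L_2)=b(L_1)+b(L_2)-1.
\end{equation}
The letter $C$ denotes positive absolute constants which may change from line to line. Homology is taken with rational coefficients.

\subsection{Heegaard splittings}\label{sec:heegaard}
The $3$-manifolds in this subsection are compact and oriented. We write $g(F)$ for the genus of a surface and $g(X)$ for the Heegaard genus of a connected $3$-manifold. The exterior of a link $L\subset S^3$ has Heegaard genus at most $b(L)$. The Heegaard genus at most doubles under a twofold covering and does not increase under Dehn filling. By Haken's lemma~\cite{Hak68}, it does not increase on passing to a connected summand.

We use generalized Heegaard splittings as in~\cite{ST94,Bac13}. Such a splitting of a connected irreducible manifold $X$ consists of disjoint, closed, connected, transversely oriented surfaces, called \emph{thick} and \emph{thin levels}. The thin levels include the components of $\partial X$, and none of them is a sphere. They cut $X$ into pieces, each of which contains exactly one thick level, and this level is a Heegaard surface of the piece. The transverse orientations lead consistently through every compression body and induce a partial order on the pieces. The \emph{genus} of the splitting is
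\begin{equation}\label{eq:genus}
1+\sum_{F\text{ thick}}(g(F)-1)-\sum_{F\text{ thin},\ F\not\subset\partial X}(g(F)-1).
\end{equation}
This is the genus of the Heegaard splitting obtained by amalgamation. The splitting is \emph{strongly irreducible} if every thick level is a strongly irreducible Heegaard surface of its piece. In this case the thin levels are incompressible. By~\cite{ST94}, every closed Haken manifold $Y$ has a strongly irreducible generalized Heegaard splitting of genus at most $g(Y)$.

\begin{thm}[Bachman]\label{thm:bachman}
Let $X$ be an irreducible, possibly disconnected $3$-manifold with incompressible boundary, no component of which is an $I$-bundle. Let $F^-$ and $F^+$ be distinct components of $\partial X$ of genus at least two, $\psi\colon F^-\to F^+$ an orientation reversing homeomorphism, $\varphi$ a pseudo-Anosov homeomorphism of $F^+$ and $G\in\N$. Glue $F^-$ to $F^+$ by $\varphi^n\circ\psi$, and let $X'$ be the component of the result which contains the gluing surface $F$. If $n$ is sufficiently large, then $F$ is isotopic to a thin level of every strongly irreducible generalized Heegaard splitting of $X'$ of genus at most $G$.
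\end{thm}

Indeed, by~\cite[Theorem~5.4]{Bac13} the surface $F$ is a $G$-barrier surface. In particular, it can be made disjoint from every incompressible or strongly irreducible surface of genus at most $G$. It can thus be isotoped into one of the compression bodies, where it is parallel to a thin level, see~\cite[Lemma~7.3]{Bac09}. We will use the theorem in the following form.

\begin{cor}\label{cor:morse}
Let $X$ be as in Theorem~\ref{thm:bachman}. Assume that the components of $\partial X$ are grouped into pairs $F_e^\pm$, $e=1,\dots,q$, with maps $\psi_e$ and $\varphi_e$ as in the theorem, and that gluing all pairs gives a connected manifold. Then for every $G\in\N$ there are $n_1,\dots,n_q\in\N$ such that the closed manifold $Y$ obtained by gluing with the maps $\varphi_e^{n_e}\circ\psi_e$ has the following property. If $g(Y)\leq G$, then there is a Morse function on $Y$ with at most $6g(Y)$ critical points for which the gluing surfaces $F_1,\dots,F_q$ are components of pairwise different regular level sets.
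\end{cor}

\begin{proof}
Let $X_j$ be the result of the first $j$ gluings, so that $X_0=X$ and $X_q=Y$. Each $X_j$ is irreducible, and its boundary and the surfaces $F_1,\dots,F_j$ are incompressible. No component of $X_j$ is an $I$-bundle and $F_j$ is not boundary parallel in $X_j$, because closed orientable incompressible surfaces cut an $I$-bundle into $I$-bundles. Put $G':=G+\sum_e g(F_e)$. We choose $n_1,\dots,n_q$ in this order, by applying Theorem~\ref{thm:bachman} to $X_0,\dots,X_{q-1}$ with the bound $G'$.

Assume $g(Y)\leq G$ and take a strongly irreducible generalized Heegaard splitting of $Y$ of genus at most $g(Y)$. After an isotopy, $F_q$ is a thin level. Cutting along $F_q$ gives strongly irreducible splittings of the components of $X_{q-1}$, so after a further isotopy in the interior of $X_{q-1}$ the surface $F_{q-1}$ is a thin level as well. We continue in this way. By~\eqref{eq:genus}, all splittings which occur have genus at most $G'$. In the end every $F_e$ is a thin level.

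For a compression body $W$ of the splitting of $Y$ put $j(W):=\frac12(\chi(\partial_-W)-\chi(\partial_+W))$. By~\eqref{eq:genus} these numbers add up to at most $2g(Y)-2$. If $\partial_-W\neq\emptyset$, then $W$ is built from $\partial_-W\times I$ with $j(W)$ handles. Otherwise $W$ is a handlebody and is built from $j(W)+2$ handles. In this case $W$ has genus at least two, since else the piece containing $W$ would be a solid torus or a closed manifold of genus at most one. Hence $3j(W)$ handles suffice in both cases. Extending the partial order of the pieces to a linear order, we assemble these handle decompositions to the desired Morse function.
\end{proof}

\subsection{Networks}
\begin{defn}
A \emph{network} $\Net$ in $M$ is a finite family of smooth simple closed curves, each of which is declared to be either an \emph{axis} or a \emph{path} and carries a positive integer weight $\omega$. We require the following.
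\begin{enumerate}[label=(\roman*)]
\item The axes are pairwise disjoint, and so are the paths.
\item An axis $A$ and a path $P$ meet in finitely many points, called \emph{nodes}, and are not tangent there. If they meet, then $\omega(A)\geq4\omega(P)$.
\item Every curve contains at least two nodes, and the union of all curves is connected.
\end{enumerate}
The nodes cut the curves into \emph{edges}. We set $\tau(\Net):=\sum_\gamma\omega(\gamma)\tau(\gamma)$, where $\gamma$ runs through all curves of $\Net$.
\end{defn}

The next definition is our combinatorial substitute for a height function.

\begin{defn}\label{def:sweep}
A \emph{sweep} of $\Net$ consists of an orientation of every edge and an injective real function $t$ on the set of edges. Let $x\in A\cap P$ be a node. We call $x$ \emph{regular} if $A$ has one incoming edge $a_{\rm in}$ and one outgoing edge $a_{\rm out}$ at $x$ and $t(a_{\rm in})<t(a_{\rm out})$. We call $x$ \emph{good} if it is regular, $P$ has one incoming edge $p_{\rm in}$ and one outgoing edge $p_{\rm out}$ at $x$, and
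\[
t(p_{\rm in})<t(a_{\rm out}),\qquad t(a_{\rm in})<t(p_{\rm out}).
\]
The \emph{cost} of $x$ is $0$ if $x$ is good, $\omega(P)$ if $x$ is regular but not good, and $\omega(A)$ if $x$ is not regular. The cost of the sweep is the sum of the costs of all nodes, and $\cost(\Net)$ is the least cost of a sweep.
\end{defn}

Reversing all orientations and replacing $t$ by $-t$ preserves regular and good nodes.

\section{Networks in $\Hyp^2\times\R$}\label{sec:network}
The aim of this section is the following result.

\begin{prop}\label{prop:network}
For every sufficiently large multiple $r$ of $8$ there is a network $\Net$ in $\Hyp^2\times\R$ such that
\[
\cost(\Net)\geq \frac{r}{C}\,\tau(\Net)\qquad\text{and}\qquad \log\big(q\,\tau(\Net)\big)\leq Cr^{11}\log r,
\]
where $q$ is the number of edges of $\Net$.
\end{prop}

\subsection{The construction}
Set
\[
n:=r^2(r+1),\qquad S:=r^{11},\qquad H:=40S^2,\qquad m:=(2r^2)^S,
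\]
and define $D>0$ by $\sinh D=S$. Note that $D\leq C\log r$.

We construct a rooted tree of depth $S$ whose vertices are points of $\Hyp^2$. The root is arbitrary. Let $v$ be a vertex of depth less than $S$. Consider the direction at $v$ which prolongs the geodesic from the parent of $v$ to $v$, or any direction if $v$ is the root. For $i=0,\dots,n-1$ rotate this direction by the angle $i/(nS)$ and let $u_i$ be the point at distance $D$ from $v$ in the resulting direction. We call $u_0,\dots,u_{n-1}$ the \emph{row} of $v$. It lies on a circle of geodesic curvature $\coth D\leq2$, and consecutive points are joined by circular arcs of length $1/n$. Divide the row into $r^2$ \emph{blocks} of $r+1$ consecutive points. The children of $v$ are the first and last points of these blocks. So $v$ has $2r^2$ children and the tree has $m$ leaves.

Let $\mu(v)$ be the number of leaves descending from $v$, where $\mu=1$ on leaves. The sum of $\mu(v)$ over all vertices of a given depth is $m$.

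The \emph{height} of a point $(u,s)\in\Hyp^2\times\R$ is the number $n^2s$. If $u$ is the root or a point of some row and $z$ is an integer, then the \emph{cell} $(u,z)$ is the vertical segment over $u$ between the heights $z$ and $z+1$. We first describe the curves of $\Net$ as open geodesic polygons. A path is specified by the sequence of cells whose midpoints are its vertices.

\begin{itemize}
\item \emph{Axes.} Over each point in the row of a vertex $v$ we take the vertical segment between the heights $-4H$ and $4H$, with weight $4rS\mu(v)$. Over the root we take such a segment with weight $4rSm$.
\item \emph{Rays.} For each branch $v_0,\dots,v_S$ from the root to a leaf and all integers $z,\lambda$ with $|z|\leq2H$ and $|\lambda|\leq5S$ we take the path through the cells $(v_j,z+\lambda j)$, $0\leq j\leq S$, with weight $1$.
\item \emph{Flat zigzags.} For each vertex $v$ with row $u_0,\dots,u_{n-1}$ and each integer $0\leq z\leq H$ we take two paths of weight $\mu(v)$. Both pass through cells over $u_0,\dots,u_{n-1}$ whose heights alternate between $z$ and $z+2$. One starts at height $z$ and the other at height $z+2$. We say that they have \emph{base} $z$ and opposite \emph{phases}.
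\item \emph{Steep zigzags.} For each vertex $v$ and each point $u$ in its row we take the path through the cells $(v,0),(u,S),(v,2S),(u,3S),\dots,(v,H)$, with weight $rS\mu(v)$. We call it the steep zigzag of $(v,u)$.
\end{itemize}

We close up each polygon by two geodesic segments through a generic point. This adds at most $3\pi$ to the sum of its exterior angles. After arbitrarily small displacements, the vertical segments are disjoint and the vertices of the paths are pairwise distinct interior points of their cells. We then round off all corners so that every path still passes through these vertices. Finally we apply a $C^2$-small perturbation which fixes the vertical segments and these vertices. By general position we obtain a network $\Net$ whose nodes are exactly the vertices listed above. All this can be done so that the total curvature of each curve exceeds the sum of the exterior angles of the original open polygon by less than $10$.

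\begin{lem}\label{lem:curv}
One has $\tau(\Net)\leq CmS^3$.
\end{lem}

\begin{proof}
The segments of a ray all have the same inclination, and their projections to $\Hyp^2$ meet at exterior angles at most $1/S$. So each ray has total curvature at most $11$. There are at most $CmSH$ rays.

The projection of a flat zigzag to $\Hyp^2$ has exterior angles at most $2/n$ and segments of length at least $1/(2n)$. Each segment of the zigzag rises or falls by $2/n^2$ and hence makes an angle at most $4/n$ with the horizontal. So the total curvature of a flat zigzag is at most $20$. The weights of all flat zigzags add up to $2(H+1)Sm$.

A steep zigzag has $40S$ segments, each making an angle at most $Dn^2/S$ with the upward direction. Its total curvature is therefore at most $80Dn^2+10$. The total curvature of an axis is at most $10$. The weights of all steep zigzags and axes add up to at most $CnrS^2m$. Since
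\begin{equation}\label{eq:hyperbolic}
rn^3D\leq Cr^{10}\log r\leq CS,
\end{equation}
these curves also contribute at most $CmS^3$.
\end{proof}

Inequality~\eqref{eq:hyperbolic} is the place where negative curvature is used. In the Euclidean plane the same tree would require $D=S$.

\subsection{Proof of Proposition~\ref{prop:network}}
Fix a sweep of $\Net$. Divide the interval of heights $[0,H]$ into $S$ \emph{windows} of length $40S$. We consider pairs $(v,W)$, where $W$ is a window and $v$ is a vertex which is neither the root nor a leaf. The parent of $v$ is denoted by $p$. The pair is called \emph{clean} if the following two conditions hold for the nodes with height in $W$.
\begin{itemize}
\item Those on the axes over $p$, over $v$ and over the row of $v$ are regular.
\item Those on the steep zigzags of $(p,v)$ and of $(v,u)$, for all $u$ in the row of $v$, are good.
\end{itemize}

Let $(v,W)$ be clean, and let $u$ be $p$, $v$ or a point in the row of $v$. For an integer $z\in W$ let $f_u(z)$ be the value of $t$ on the edge of the axis over $u$ which contains the point of height $z$. By the first condition, $f_u$ is monotone. For a cell $c=(u,z)$ within $W$ let $\lo(c)$ and $\hi(c)$ be the smaller and the larger of the values $f_u(z)$ and $f_u(z+1)$. Both edges of the axis at a node in $c$ have their $t$-values in $[\lo(c),\hi(c)]$. Consequently, if an edge of a path is oriented from a good node in such a cell $c$ to a good node in such a cell $c'$, then Definition~\ref{def:sweep} gives
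\begin{equation}\label{eq:edge}
\lo(c)<\hi(c').
\end{equation}

\begin{lem}\label{lem:steep}
Let $(v,W)$ be clean. After possibly reversing the sweep, all the functions $f_u$ above are nondecreasing. Moreover, if $u$ lies in the row of $v$ and $z,z+4S\in W$, then
\[
f_v(z)<f_u(z+4S)\qquad\text{and}\qquad f_u(z)<f_v(z+4S).
\]
\end{lem}

\begin{proof}
Within $W$ the steep zigzag of $(v,u)$ is consistently oriented, since its nodes are good. So its edges alternately lead from the axis over $v$ to the axis over $u$ and back. Suppose that $f_u$ is nondecreasing and $f_v$ is nonincreasing. Choose an edge leading from a cell $c$ over $v$ to a cell $d$ over $u$. Choose another edge, lying entirely above the first, which leads from a cell $d'$ over $u$ to a cell $c'$ over $v$. Then~\eqref{eq:edge} gives the contradiction
\[
\lo(c)<\hi(d)\leq\lo(d')<\hi(c')\leq\lo(c).
\]
The same argument applies with $u$ and $v$ interchanged, and to $(p,v)$. This proves the first claim.

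The interval $[z,z+3S]$ contains three consecutive multiples of $S$. The corresponding nodes of the steep zigzag of $(v,u)$ are joined by two edges, one leading from $v$ to $u$ and one from $u$ to $v$. Applying~\eqref{eq:edge} to them gives the second claim.
\end{proof}

Write $W=[z_0,z_0+40S]$ and divide $[z_0+20S,z_0+21S)$ into intervals $[z,z+4r)$. A \emph{box} of $(v,W)$ is the set of cells $(u,\zeta)$ with $u$ in a fixed block of the row of $v$ and $\zeta$ in a fixed one of these intervals. The pair $(v,W)$ has $r^2\cdot S/(4r)=rS/4$ boxes.

\begin{lem}\label{lem:box}
Let $(v,W)$ be clean. For each of its boxes at least one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item Some node of a flat zigzag lies in the box and is not good.
\item There are at least $\mu(v)/128$ rays which pass through a cell $(w,\zeta)$ of the box and whose three nodes over $p$, $v$ and $w$ are not all good.
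\end{enumerate}
\end{lem}

\begin{proof}
We normalize the sweep as in Lemma~\ref{lem:steep} and assume that (a) fails. Let the box be given by the interval $[z,z+4r)$ and by a block whose points we number $u_0,\dots,u_r$. Write $f_i:=f_{u_i}$. Every flat zigzag over the row of $v$ with base in $[z,z+4r-3]$ is consistently oriented over the block, either forwards or backwards.

We claim that all these zigzags have the same direction. Otherwise there are two of opposite phases whose bases $z_1,z_2$ satisfy $|z_1-z_2|\leq1$, such that the first is oriented forwards and the second backwards. Choose $i$ such that the first passes from $(u_i,z_1+2)$ to $(u_{i+1},z_1)$. Then the second passes from $(u_{i+1},z_2+2)$ to $(u_i,z_2)$. By~\eqref{eq:edge},
\[
f_i(z_1+2)<f_{i+1}(z_1+1)\leq f_{i+1}(z_2+2)<f_i(z_2+1)\leq f_i(z_1+2),
\]
which is absurd. This proves the claim.

Reversing the numbering of the block if necessary, we may assume that the common direction is forwards. For every base and every $i<r$ one of the two phases descends between $u_i$ and $u_{i+1}$. Hence $f_i(y+1)<f_{i+1}(y)$ for $z+1\leq y\leq z+4r-2$. Put $w:=u_0$, $w':=u_r$ and $h:=z+r$. Chaining $r$ of these inequalities, we obtain
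\[
T:=f_w(h+r)<f_{w'}(h).
\]
By Lemma~\ref{lem:steep} there is an integer $y_0$ with $|y_0-(h+r)|\leq4S$ and
\[
f_v(y_0)\leq T<f_v(y_0+1).
\]
Set $y^*:=2y_0-h-r/2$. Observe that a ray through the cell $(v,y)$ and through a cell of height $\zeta$ over a child of $v$ also passes through $(p,2y-\zeta)$. All heights used below differ from $h+r$ by at most $10S$, so the corresponding cells lie within $W$.

Assume first that $f_p(y^*)\leq T$. Consider the $(r/8)^2$ pairs of integers $(y,\zeta)$ with
\[
y_0<y\leq y_0+\frac r8,\qquad h+\frac{7r}8\leq\zeta<h+r.
\]
For these $2y-\zeta\leq y^*-r/8$, and therefore
\[
\hi(p,2y-\zeta)\leq T,\qquad\hi(w,\zeta)\leq T,\qquad\lo(v,y)>T.
\]
If the nodes of a ray in these three cells were all good, then its outgoing edge at the middle node would violate~\eqref{eq:edge}.

Assume now that $f_p(y^*)>T$. Consider the $(r/8)^2$ pairs with
\[
y_0-\frac r8\leq y<y_0,\qquad h\leq\zeta<h+\frac r8.
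\]
For these $2y-\zeta\geq y^*$, and therefore
\[
\lo(p,2y-\zeta)>T,\qquad\lo(w',\zeta)>T,\qquad\hi(v,y)\leq T.
\]
If the nodes of a ray in these three cells were all good, then its incoming edge at the middle node would violate~\eqref{eq:edge}.

In both cases the slope $\lambda=\zeta-y$ satisfies $|\lambda|\leq5S$, and $|y-\lambda j|\leq 2H$ for the depth $j$ of $v$. Thus each pair $(y,\zeta)$ is realized by one ray for each leaf descending from $w$, respectively $w'$. There are $\mu(v)/(2r^2)$ such leaves, and (b) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:network}]
Let $\Gamma$ be the cost of the given sweep. Assign the mass $\mu(v)$ to the pair $(v,W)$. Let $m_0$ be the total mass of the clean pairs and $m_1$ that of the others. Then $m_0+m_1=(S-1)Sm$.

Let $u$ be a point in the row of a vertex $v'$. A node on the axis over $u$ which is not regular has cost $4rS\mu(v')$. It affects cleanness only for one window and only for $v'$, for $u$ and for the children of $u$. These pairs have total mass at most $3\mu(v')$. Such a node over the root has cost $4rSm$ and affects pairs of total mass at most $m$. A node on the steep zigzag of $(v',u)$ which is not good has cost at least $rS\mu(v')$, and it affects the second condition only for pairs of total mass at most $2\mu(v')$. Summing over both conditions gives
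\[
rSm_1\leq 3\Gamma.
\]

Next consider the boxes of the clean pairs. A box of $(v,W)$ which satisfies (a) contains a node of a flat zigzag of cost at least $\mu(v)$, and different boxes give different nodes. A box which satisfies (b) gives at least $\mu(v)/128$ triples of consecutive nodes on rays, each of total cost at least $1$. The last node of a triple determines the box, and every node belongs to at most three triples. Hence
\[
\frac{rS}{4}\cdot\frac{m_0}{384}\leq\Gamma.
\]
Together these estimates show $\Gamma\geq rmS^3/C$. The first claim now follows from Lemma~\ref{lem:curv}. For the second, note that $q$ and $\tau(\Net)$ are both at most $mr^C$, and that $\log m=r^{11}\log(2r^2)$.
\end{proof}

\section{From networks to links}\label{sec:links}
In this section we prove the following result.

\begin{prop}\label{prop:link}
Let $\Net$ be a network with $q$ edges in a Hadamard manifold $M$. Then there is a smooth link $\hat L\subset M$ with
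\[
\tau(\hat L)\leq3q\,\tau(\Net)\qquad\text{and}\qquad b(\hat L)\geq\frac{q}{48}\cost(\Net).
\]
\end{prop}

\subsection{The model of a node}\label{sec:model}
Let $a\geq4$ and $s\geq4a$ be integers. In $\R^3$ with coordinates $(x,y,z)$ we choose one strand for each $j=1,\dots,2a+2s$. It is either the \emph{light} strand $[-1,1]\times\{j\}\times\{0\}$ or the \emph{heavy} strand $\{0\}\times\{j\}\times[-1,1]$. The first $4a$ strands form $a$ consecutive groups of the form
\[
\text{light, heavy, heavy, light,}
\]
and all remaining strands are heavy. Thus there are $2a$ light and $2s$ heavy strands. Put $J:=[0,2a+2s+1]$ and let $Q$ be the complement in $S^3$ of the interiors of the four balls
\[
\pm[1,2]\times J\times[-\tfrac14,\tfrac14],\qquad[-\tfrac14,\tfrac14]\times J\times\pm[1,2],
\]
where the signs apply to the factor $[1,2]$. Let $\tilde Q$ be the double cover of $Q$ branched over the strands. It has two light boundary components $F_l^\pm$ of genus $a-1$ and two heavy boundary components $F_h^\pm$ of genus $s-1$.

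\begin{lem}\label{lem:model}
The manifold $\tilde Q$ is the connected sum of a closed manifold and an irreducible manifold $Z$ with incompressible boundary. The images of $H_1(F_l^-\cup F_l^+)$ and of $H_1(F_h^-\cup F_h^+)$ in $H_1(Z)$ intersect in a subspace of dimension at least $a-2$.
\end{lem}

\begin{proof}
Regard $Q$ as an orbifold in which the strands have order two. Filling in the two heavy balls and forgetting the heavy strands turns $Q$ into the product of a light boundary sphere with an interval. Hence the orbifold fundamental groups of the light boundary spheres inject into that of $Q$. The same holds for the heavy spheres. So the boundary of $\tilde Q$ is $\pi_1$-injective.

The planes $x+z=\pm\frac12$, pushed apart at infinity, give two spheres which cut $Q$ into three parts. The middle part is a product in which the strands form a braid. Each outer part contains a disc in the plane $x=z$ which misses the strands and cuts this part into collars of two boundary spheres. Therefore $\tilde Q$ is obtained from $(F_l^-\cup F_h^-)\times I$ by attaching two $1$-handles and two $2$-handles, and likewise from $(F_l^+\cup F_h^+)\times I$. In particular, for either sign,
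\begin{equation}\label{eq:kernel}
\dim\ker\big(H_1(F_l^\pm\cup F_h^\pm)\to H_1(\tilde Q)\big)\leq2.
\end{equation}

Consider the $i$-th group of four strands. Let $\alpha_i^\pm\subset F_l^\pm$ be the closed curves lying over the straight segments which join the endpoints of its two light strands. Define $\beta_i^\pm\subset F_h^\pm$ in the same way from its two heavy strands. For either sign, the $\alpha_i^\pm$ span a subspace of dimension $a-1$ in $H_1(F_l^\pm)$, and the $\beta_i^\pm$ span a subspace of dimension $a$ in $H_1(F_h^\pm)$. By~\eqref{eq:kernel} their spans in $H_1(\tilde Q)$ have dimensions at least $a-3$ and $a-2$, respectively. We claim that for suitable orientations
\begin{equation}\label{eq:relations}
\beta_i^+=\beta_i^-\qquad\text{and}\qquad\alpha_i^+-\alpha_i^-=2\beta_i^-\qquad\text{in }H_1(\tilde Q).
\end{equation}
The rectangle between the two heavy strands lifts to an annulus, which gives the first relation. The rectangle $R$ between the two light strands is pierced by the two heavy strands. Let $\Delta\subset R$ be a small disc around the segment joining the two piercing points. The preimage of $\Delta$ is an annulus whose core is homologous to $\pm\beta_i^-$. So the two lifts $\delta_1,\delta_2$ of the oriented curve $\partial\Delta$ satisfy $\delta_1=-\delta_2=\pm\beta_i^-$ in homology. The preimage of the closure of $R\setminus\Delta$ consists of two copies of this set, glued along the two light strands. It is a sphere with four holes, and its orientation projects to opposite orientations on the two copies. Its boundary is thus $\pm\alpha_i^+\pm\alpha_i^-+\delta_1-\delta_2$. This gives the second relation.

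Now let $\tilde Q=Z_1\#Z_2$ be any connected sum decomposition with $F_h^-\subset Z_1$. Then $H_1(\tilde Q)=H_1(Z_1)\oplus H_1(Z_2)$. Some $\beta_i^-$ is nonzero. So by~\eqref{eq:relations} the surface $F_h^+$ and at least one of $F_l^\pm$ lie in $Z_1$. If the other light surface lay in $Z_2$, then by~\eqref{eq:relations} all the curves $\alpha_i$ on it would vanish in $H_1(\tilde Q)$, which is not the case. Hence a single prime summand $Z$ of $\tilde Q$ contains the whole boundary. It is irreducible, its boundary is incompressible, and the last claim follows from~\eqref{eq:relations}.
\end{proof}

Since $Z$ has four boundary components, it is not an $I$-bundle. Let $f$ be a Morse function on $Z$ which is constant on each boundary component $F$, with pairwise distinct regular values $f(F)$. We call $F$ \emph{incoming} if $f$ increases from $F$ into $Z$, and \emph{outgoing} otherwise.

\begin{lem}\label{lem:critical}
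Let $k$ be the number of critical points of $f$.
\begin{enumerate}[label=(\roman*)]
\item If $k<s/2$, then one heavy component $F_h^{\rm in}$ is incoming, the other one $F_h^{\rm out}$ is outgoing, and $f(F_h^{\rm in})<f(F_h^{\rm out})$.
\item If $k<a/4$, then in addition one light component $F_l^{\rm in}$ is incoming, the other one $F_l^{\rm out}$ is outgoing, and
\[
f(F_l^{\rm in})<f(F_h^{\rm out}),\qquad f(F_h^{\rm in})<f(F_l^{\rm out}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For a regular value $\theta\notin f(\partial Z)$ let $\gamma(\theta)\geq0$ be the sum of the genera of the components of the closed surface $f^{-1}(\theta)$. Each critical point changes this number by at most one. Hence
\begin{equation}\label{eq:levelgenus}
\Big|\gamma(\theta)-\sum_{\substack{F\text{ incoming}\\ f(F)<\theta}}g(F)+\sum_{\substack{F\text{ outgoing}\\ f(F)<\theta}}g(F)\Big|\leq k.
\end{equation}
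For large $\theta$ one has $\gamma(\theta)=0$.

Let $k<s/2$. If both heavy components were of the same type, then~\eqref{eq:levelgenus} for large $\theta$ would give $k\geq2s-2a$, which is false. If $f(F_h^{\rm out})<\theta<f(F_h^{\rm in})$, then $\gamma(\theta)\leq k-(s-1)+2(a-1)<0$, which is impossible. This proves (i).

Let $k<a/4$. By (i) and~\eqref{eq:levelgenus} for large $\theta$, the light components are of different types. Suppose that $f(F_h^{\rm out})<\theta<f(F_l^{\rm in})$. If $f(F_l^{\rm out})<\theta$, then $\gamma(\theta)\leq k-(a-1)<0$. So both light components lie above $\theta$, both heavy components lie below $\theta$, and $\gamma(\theta)\leq k$. By the Mayer-Vietoris sequence, a class in $H_1(Z)$ which is represented on both sides of $f^{-1}(\theta)$ is represented on $f^{-1}(\theta)$. Lemma~\ref{lem:model} therefore gives $a-2\leq2\gamma(\theta)<a/2$, contradicting $a\geq4$. The last inequality in (ii) follows by considering $-f$.
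\end{proof}

\subsection{Proof of Proposition~\ref{prop:link}}
\begin{proof}[Proof of Proposition~\ref{prop:link}]
Note that $q\geq4$. Let $V$ be a regular neighbourhood of the union of the curves of $\Net$. It consists of one ball for each node and one tube for each edge. We replace each curve $\gamma$ by $2q\,\omega(\gamma)$ strands running along it inside $V$. In the ball of a node $x\in A\cap P$ they are arranged as in Subsection~\ref{sec:model}, with $a=q\,\omega(P)$ and $s=q\,\omega(A)$. Here the light strands follow $P$ and the heavy strands follow $A$. In the tubes the strands form braids, which will be specified below. Call the resulting link $L$. For each edge $e$ let $D_e$ be a cross-sectional disc of its tube, and put
\[
\hat L:=L\cup\bigcup_e\partial D_e.
\]

We first estimate the total curvature, for an arbitrary choice of braids. Near each node choose coordinates in which $P$ and $A$ are the $x$-axis and the $z$-axis. For each curve $\gamma$ choose a tubular neighbourhood map $\Phi_\gamma\colon\gamma\times\R^2\to M$ which is the standard one in these coordinates near the nodes. The strands along $\gamma$ can then be realized in the form $\xi\mapsto\Phi_\gamma(\xi,\varepsilon\sigma(\xi))$, with finitely many fixed smooth functions $\sigma$ which are constant near the nodes. The isotopy class does not depend on the small number $\varepsilon>0$. As $\varepsilon\to0$, the strands converge to $\gamma$ in $C^2$, so $\tau(L)\to2q\,\tau(\Net)$. The curves $\partial D_e$ can be realized as small circles of total curvature close to $2\pi$. Since $\tau(\Net)\geq10\pi$, we may arrange that
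\[
\tau(\hat L)\leq2q\,\tau(\Net)+7q\leq3q\,\tau(\Net).
\]

Next we associate a closed manifold with $\hat L$. Let $Y_1$ be obtained from $S^3$ by surgery on all curves $\partial D_e$, with the framing given by $\partial V$. Then $Y_1$ is the union of two parts, which are obtained from $V$ and from its exterior by attaching $2$-handles along these curves. The two parts meet in spheres, one for each node. Let $Y_0$ be the first part with these spheres capped off by balls. It contains $L$, and $Y_1$ is a connected sum of $Y_0$ and a closed manifold, along a sphere disjoint from $L$. In $Y_0$ each disc $D_e$ and the core of its $2$-handle form a sphere $S_e$. These spheres cut $(Y_0,L)$ into one copy $Q_x$ of the model $Q$, with its strands, for each node $x$.

The linking number with $L$ modulo two defines a double cover of the exterior of $\hat L$. It is trivial over the boundary tori around the curves $\partial D_e$, since every tube contains an even number of strands. So it extends to a double cover $\tilde Y_1$ of $Y_1$ branched over $L$. The facts recalled in Subsection~\ref{sec:heegaard} give $g(\tilde Y_1)\leq2b(\hat L)$. The corresponding branched cover $\tilde Y_0$ of $Y_0$ is a connected summand of $\tilde Y_1$. It is the union of the manifolds $\tilde Q_x$, glued along the closed surfaces $F_e$ which cover the spheres $S_e$. Let $Y$ be obtained by gluing the summands $Z_x$ from Lemma~\ref{lem:model} in the same way. Then $Y$ is a connected summand of $\tilde Y_0$, and hence
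\begin{equation}\label{eq:genusbridge}
g(Y)\leq2b(\hat L).
\end{equation}

We now choose the braids. Start with any choice, and let $\psi_e$ be the resulting gluing maps of $Y$. For each $e$ take a pure braid $\sigma_e$ in the tube of $e$ which induces a pseudo-Anosov mapping class of the punctured sphere $S_e\setminus L$. Represent it by a homeomorphism supported in $D_e$, and let $\varphi_e$ be its lift to $F_e$ which is the identity over $S_e\setminus D_e$. The class of $\varphi_e$ is pseudo-Anosov. Inserting $\sigma_e^{n_e}$ into the tube does not change linking numbers with loops outside the tube. So it leaves the pieces $Z_x$ unchanged and replaces $\psi_e$ by $\varphi_e^{n_e}\circ\psi_e$. We take the exponents $n_e$ from Corollary~\ref{cor:morse}, applied to the disjoint union of the $Z_x$ and to $G:=q\cost(\Net)$.

If $g(Y)>G$, then the claim follows from~\eqref{eq:genusbridge}. Otherwise let $f$ be the Morse function given by the corollary. It defines a sweep of $\Net$: we put $t(e):=f(F_e)$ and orient $e$ in the direction in which $f$ increases across $F_e$. Let $x\in A\cap P$ be a node. By Lemma~\ref{lem:critical}, the piece $Z_x$ contains at least $q\,\omega(A)/2$ critical points if $x$ is not regular, and at least $q\,\omega(P)/4$ critical points if $x$ is not good. Summing over all nodes and using~\eqref{eq:genusbridge}, we obtain
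\[
\frac q4\cost(\Net)\leq6g(Y)\leq12\,b(\hat L).\qedhere
\]
\end{proof}

\section{From links to knots}\label{sec:knots}

\subsection{Knotted bands}
Consider a band which joins two components of a link $L\subset S^3$. We call it \emph{knotted} if there is a ball $U$ disjoint from $L$ which meets the band in a single sub-band whose core is a knotted arc in $U$. The use of a companion torus in the first half of the next proof goes back to Schubert, compare~\cite{Schu54,Schul03}.

\begin{lem}\label{lem:band}
Let the link $L'$ be obtained from $L$ by joining two different components along a knotted band. Then $b(L')\geq b(L)-1$.
\end{lem}

\begin{proof}
Let $E$ be the complement in $U$ of an open tube around the sub-band. It is the exterior of a nontrivial knot and is disjoint from $L'$. The other side of the torus $T:=\partial E$ is a solid torus. Its meridian $c$ bounds a disc $\Delta$ which crosses the band once and meets $L'$ in two points. Since $T$ is $\pi_1$-injective in $E$, an essential simple closed curve on $T$ which is nullhomotopic on one of the two sides is isotopic in $T$ to $c$.

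Put $L'$ in Morse position with $b(L')$ maxima, carrying $T$ along. We may assume that the height is also a Morse function on $T$. Since $T$ is a torus, some regular level sphere meets $T$ in a curve which is essential in $T$. Choose such a curve which is innermost on this sphere among the essential ones. It bounds a disc whose interior meets $T$ only in inessential curves, so it is nullhomotopic on one side of $T$. Hence $c$ is isotopic in the complement of $L'$ to a level curve. Tilting this curve slightly, we see that $L'\cup c$ has a bridge sphere which meets $c$ in two points and $L'$ in $2b(L')$ points.

Let $d\geq3$. The $d$-fold cyclic cover of $S^3$ branched over the unknot $c$ is again $S^3$. Let $L'_d$ be the preimage of $L'$. The two balls bounded by the bridge sphere lift to balls. Bridge discs for the arcs of $L'$ can be chosen disjoint from $c$, and then they lift to bridge discs. Therefore
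\[
b(L'_d)\leq d\cdot b(L').
\]

Let $A$ and $B$ be the two components of $L$ which are joined. The lifts $\Delta_1,\dots,\Delta_d$ of $\Delta$ cut the cover into $d$ balls, each containing one copy of $L$. With a suitable numbering, $L'_d$ is obtained from these copies by joining $A_i$ to $B_{i+1}$ along a band which crosses $\Delta_i$ once and misses the other $\Delta_j$, where indices are taken modulo $d$. Delete the component formed by $A_d$ and $B_1$. The remaining link misses $\Delta_d$ and meets each sphere $\Delta_d\cup\Delta_i$, $i<d$, in two points. These spheres exhibit it as a connected sum of $L\setminus B$, of $d-2$ copies of $L$ and of $L\setminus A$. By~\eqref{eq:schubert},
\[
(d-2)\big(b(L)-1\big)\leq b(L'_d)\leq d\cdot b(L').
\]
The claim follows by letting $d\to\infty$.
\end{proof}

\begin{cor}\label{cor:knot}
For every smooth link $L$ in a Hadamard manifold $M$ there is a smooth knot $K\subset M$ with $\tau(K)\leq C\tau(L)$ and $b(K)\geq b(L)-\tau(L)$.
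\end{cor}

\begin{proof}
Join two components by a geodesic segment. Perturb it so that it meets the link only at its endpoints, and not tangentially, and tie a small trefoil into it. The resulting arc has total curvature at most $C$. The two sides of a thin band along this arc are $C^2$-close to it. Hence joining the two components along this band and rounding the four corners increases the total curvature by at most $C$. By Lemma~\ref{lem:band} the bridge number drops by at most one. After fewer than $\tau(L)/2\pi$ such steps we arrive at a knot.
\end{proof}

\subsection{Proof of the main result}\label{sec:mainproof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r$ be a large multiple of $8$ and let $\Net$ be the network from Proposition~\ref{prop:network}, with $q$ edges. By Proposition~\ref{prop:link} and Corollary~\ref{cor:knot} there is a knot $K_r\subset\Hyp^2\times\R$ with
\[
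\tau(K_r)\leq Cq\,\tau(\Net)\qquad\text{and}\qquad b(K_r)\geq\Big(\frac rC-3\Big)\,q\,\tau(\Net).
\]
For large $r$ this gives $b(K_r)\geq r\,\tau(K_r)/C$. On the other hand $\log\tau(K_r)\leq Cr^{11}\log r$, so that $(\log\tau(K_r))^{1/12}/r\to0$. Hence the asserted inequality holds for all large $r$. Finally $b(K_r)\to\infty$, and therefore $\tau(K_r)\to\infty$ by Theorem~\ref{thm:upper}.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $\tau:=\tau(L)$. We parametrize $L$ by arc length, write $\kappa$ for its geodesic curvature and denote derivatives along $L$ by primes. Since every component has total curvature at least $2\pi$, we can divide $L$ into $k\leq3\tau$ arcs $L_1,\dots,L_k$ of total curvature at most $1/2$ each.

Follow the tangent geodesic at the initial point of $L_j$ backwards for distance $2$, and call the endpoint $o_j$. Set
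\[
h_j:=\sqrt{1+d(o_j,\cdot)^2}.
\]
This function is smooth, proper and $1$-Lipschitz, and its Hessian is positive definite because the curvature is nonpositive. Hence $h_j''\geq-\kappa$ on $L$. At the initial point of $L_j$ one has $h_j'=2/\sqrt5$, and it follows that $h_j'\geq1/3$ on all of $L_j$.

For $\xi\in[0,1]^k$ let $h_\xi:=\sum_j\xi_jh_j$. Then $h_\xi''\geq-k\kappa$. Fix $j$ and all $\xi_i$ with $i\neq j$. On $L_j$ we have
\[
h_\xi'=h_j'\cdot(\xi_j-u),\qquad\text{where }u:=-\frac1{h_j'}\sum_{i\neq j}\xi_ih_i'.
\]
So the critical points of $h_\xi$ on $L_j$ are the points where $u=\xi_j$, and there $h_\xi''=-h_j'u'$. Applying this with $\xi_j$ equal to the value of $u$ at a given point, we find that $u'\leq3k\kappa$ wherever $0\leq u\leq1$. By Sard's theorem, for almost every $\xi_j$ all these critical points are nondegenerate, and the local maxima are those with $u'>0$. By the area formula, the number of local maxima on $L_j$, integrated over $\xi_j\in[0,1]$, equals
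\[
\int_{L_j\cap\{0\leq u\leq1\}}\max\{u',0\}\leq3k\int_{L_j}\kappa.
\]
We integrate over the other coordinates and sum over $j$. This shows that there is $\xi\in(0,1]^k$ such that $h_\xi$ is a Morse function on $L$ with at most $3k\tau\leq9\tau^2$ local maxima.

The function $h_\xi$ is proper and has positive definite Hessian. So its only critical point in $M$ is a nondegenerate minimum, and its level sets are the concentric spheres for some identification of $M$ with $\R^3$. A small perturbation of $L$ avoids this minimum and keeps the number of local maxima. Hence $b(L)\leq9\tau^2$.
\end{proof}

\end{document}
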